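\documentclass[final,11pt,times]{elsarticle}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true, breaklinks=true]{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Po}{{\mathcal P}}
\newcommand{\ic}{{\mathrm i}}
\newcommand{\dd}{{\mathrm d}}
\newcommand{\hel}{{\mathsf d}}
\DeclareMathOperator{\artanh}{artanh}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newproof{proof}{Proof}

\journal{}

\begin{document}

\begin{frontmatter}

\title{Real zeros of random polynomials spanned by OPUC:\\ a local Kac law and its breakdown}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Denote by \( \E_n(\mu) \) the expected number of real zeros of \( \sum_{i=0}^n\eta_i\varphi_i(z) \), where the \( \eta_i \) are independent standard Gaussian variables and the \( \varphi_i \) are the orthonormal polynomials of a conjugate-symmetric measure \( \mu \) on the unit circle. We prove that Kac's law
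\[
\E_n(\mu) = \frac{2+o(1)}\pi\log n
\]
holds whenever \( 1 \) and \( -1 \) are Lebesgue points of \( \mu \) with positive density. Nothing is assumed about \( \mu \) elsewhere, and power singularities and point masses at \( \pm1 \) are also allowed. A square Dini condition at these two points gives a bounded remainder and, in the Nevai class, the constant term of Wilkins. The Dini condition is sharp, and Lebesgue points cannot be replaced by points of differentiability. Without local regularity the behavior changes. In the Szeg\H{o} class the best possible bound is \( \E_n(\mu)=o(n^{1/4}) \). For independent centered recurrence coefficients of size \( k^{-\gamma} \), \( 0\leq\gamma\leq1/2 \), the constant \( 2/\pi \) is replaced by \( 1-2\gamma+4\gamma/\pi \).
\end{abstract}

\end{frontmatter}

\section{Introduction and Main Results}

Let \( \eta_0,\eta_1,\ldots \) be independent standard real Gaussian variables. A classical theorem of Kac \cite{Kac43} says that \( \eta_0+\eta_1z+\cdots+\eta_nz^n \) has on average \( (2/\pi+o(1))\log n \) real zeros. Wilkins \cite{Wilk88} refined it to a complete expansion \( \frac2\pi\log(n+1)+\sum_{p\geq0}A_p(n+1)^{-p} \), in which
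\begin{equation}
\label{A0}
A_0 = \frac2\pi\lim_{T\to\infty}\left(\log\frac2T+\int_0^T\frac{f(t)}t\,\dd t\right), \qquad f(t):=\sqrt{1-\frac{t^2}{\sinh^2t}}.
\end{equation}
The role of the law of the coefficients is by now well understood. For centered laws with \( 2+\epsilon \) moments the leading term does not change \cite{IM71}, while the constant term exists and depends on the law \cite{LamNg}. Much less is known about the role of the basis, which is our subject.

Let \( m \) be normalized arclength on the unit circle \( \T \). Let \( \dd\mu=w\,\dd m+\dd\mu_s \), with \( \mu_s \) singular, be a probability measure on \( \T \) that has infinite support and is invariant under conjugation. Its orthonormal polynomials \( \varphi_k \) (OPUC) have real coefficients. Together with \( \varphi_k^*(z):=z^k\varphi_k(1/z) \) they satisfy
\begin{equation}
\label{szego}
\begin{pmatrix}\varphi_{k+1}\\ \varphi_{k+1}^*\end{pmatrix} = \Gamma_k\begin{pmatrix}z&0\\0&1\end{pmatrix}\begin{pmatrix}\varphi_k\\ \varphi_k^*\end{pmatrix}, \qquad \Gamma_k:=\frac1{\sqrt{1-\alpha_k^2}}\begin{pmatrix}1&-\alpha_k\\-\alpha_k&1\end{pmatrix},
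\end{equation}
and every sequence of recurrence coefficients \( \alpha_k\in(-1,1) \) comes from exactly one such measure \cite{Simon1}. We consider
\[
P_n(z) := \eta_0\varphi_0(z)+\cdots+\eta_n\varphi_n(z)
\]
and write \( \E_n(\mu) \), \( \E_n^+(\mu) \), and \( \E_n^-(\mu) \) for the expected numbers of its real, positive, and negative zeros. Kac polynomials correspond to \( \mu=m \). Constant multiples of \( \mu \) produce the same zeros, so we do not normalize the measures in examples. Starting from the Kac--Rice formula in the form of Edelman and Kostlan \cite{EdKos95}, Yattselev and Yeager \cite[Theorem~1.1]{YY} computed the intensity of the real zeros. It equals
\begin{equation}
\label{intensity}
\frac1\pi\frac{\sqrt{1-h_n^2(x)}}{|1-x^2|}, \qquad h_n(x):=\frac{(1-x^2)b_{n+1}'(x)}{1-b_{n+1}^2(x)}, \qquad b_k:=\frac{\varphi_k}{\varphi_k^*}.
\end{equation}

They deduced that \( \E_n(\mu)\leq\frac2\pi\log n+\mathcal O(1) \) if \( \mu \) is doubling near \( \pm1 \). They also proved Kac's law when \( \alpha_k=\mathcal O(k^{-p}) \) for some \( p>3/2 \), and showed that a point mass at \( 1 \) may be added to such a measure. Aljubran and Yattselev \cite{AY1} obtained a complete expansion, with constant term \( A_0 \), for weights that are analytic and positive on all of \( \T \). In \cite{AY2} they suggested that the constant \( 2/\pi \) might change if the recurrence coefficients decay slowly or not at all, and proved that it becomes \( 1/\pi \) when \( \alpha_k\equiv\alpha\neq0 \).

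All these asymptotic formulas rest on strong control of the recurrence coefficients, which is a global condition on \( \mu \). They leave open which property of the measure is responsible for Kac's law and what happens in its absence. We first show that the behavior of \( \mu \) at the two points \( \pm1 \) suffices.

For \( \zeta\in\{1,-1\} \) and \( \delta>0 \), let \( \mu_\delta \) be the image of \( \mu \) under \( \zeta e^{\ic\theta}\mapsto\theta/\delta \), \( \theta\in(-\pi,\pi] \). We call \( \zeta \) \emph{admissible} if every sequence \( \delta_j\to0 \) has a subsequence along which \( c_j\mu_{\delta_j} \), for suitable \( c_j>0 \), converges in total variation on compact subsets of \( \R\setminus\{0\} \) to a locally finite measure on \( \R\setminus\{0\} \) whose density is positive almost everywhere. The basic example is a \emph{Lebesgue point with positive density}, which means that for some \( w_0>0 \)
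\[
\int_{|\xi-\zeta|<\delta}|w-w_0|\,\dd m+\mu_s\big(\{|\xi-\zeta|<\delta\}\big)=o(\delta) \quad\text{as}\quad \delta\to0.
\]
Admissibility persists if \( \mu \) is multiplied by \( |\xi-\zeta|^a \) and by a positive slowly varying function of \( |\xi-\zeta| \), as long as the measure stays finite. It also persists if a point mass is placed at \( \zeta \).

\begin{theorem}
\label{thm:1}
If \( 1 \) is admissible for \( \mu \), then \( \E_n^+(\mu)=(1/\pi+o(1))\log n \). The same holds for \( \E_n^-(\mu) \) if \( -1 \) is admissible. In particular, if \( 1 \) and \( -1 \) are Lebesgue points of \( \mu \) with positive density, then
\[
\E_n(\mu)=\frac{2+o(1)}\pi\log n.
\]
\end{theorem}

The theorem requires neither the Szeg\H{o} condition, global or local, nor regularity in the sense of Stahl and Totik. The support may have gaps, even accumulating at \( \pm1 \), and the recurrence coefficients need not converge.

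The second term is expressed through the kernel \( K_n(z,\zeta):=\sum_{i=0}^n\varphi_i(z)\overline{\varphi_i(\zeta)} \).

\begin{theorem}
\label{thm:2}
Assume that there are \( w_+,w_->0 \) such that, for both choices of the sign,
\begin{equation}
\label{dini}
\int_\T\frac{\big(\sqrt{w(\xi)}-\sqrt{w_\pm}\big)^2}{|\xi\mp1|}\,\dd m(\xi)+\int_\T\frac{\dd\mu_s(\xi)}{|\xi\mp1|}<\infty.
\end{equation}
Then \( N_n^\pm:=w_\pm K_n(\pm1,\pm1)\asymp n \) and \( \E_n(\mu)=\frac2\pi\log n+\mathcal O(1) \). More precisely,
\[
\E_n(\mu)=\frac1\pi\log\big(N_n^+N_n^-\big)+A_0-R_n+o(1),
\]
where \( R_n\geq0 \) is bounded and tends to zero if and only if \( \alpha_n\to0 \). If \( \alpha_n\to0 \), then
\[
\E_n(\mu)=\frac2\pi\log n+A_0+o(1).
\]
\end{theorem}

By Rakhmanov's theorem \cite{Rakh,MNT85}, \( \alpha_n\to0 \) whenever \( w>0 \) almost everywhere. For such measures the first two terms of the expansion in \cite{AY1} therefore need only \eqref{dini}. The hypotheses of both theorems are sharp in the following sense.

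\begin{theorem}
\label{thm:3}
\emph{(a)} For every \( \epsilon>0 \) there is a symmetric weight \( w \), equal to \( 1 \) near \( -1 \), such that \( |w-1|\leq\epsilon \), \( \theta^{-1}\int_0^\theta w(e^{\ic t})\,\dd t\to1 \) as \( \theta\to0 \), and
\[
\liminf_{n\to\infty}\frac{\E_n(w\,m)}{\log n}<\frac2\pi.
\]
\emph{(b)} Let \( \omega \) be continuous and nondecreasing on \( [0,\pi] \), with \( \omega(0)=0 \) and \( \int_0^1\omega^2(\theta)\theta^{-1}\dd\theta=\infty \). There is a positive continuous symmetric weight \( w \), equal to \( 1 \) near \( -1 \), such that \( |w(e^{\ic\theta})-1|\leq\omega(|\theta|) \) and
\[
\liminf_{n\to\infty}\Big(\E_n(w\,m)-\frac2\pi\log n\Big)=-\infty.
\]
\end{theorem}

Eichinger, Luki\'c, and Simanek \cite{ELS} proved that the sine kernel limit of \( K_n \) follows from a local condition, which the weights in (a) satisfy. Thus the sine kernel limit at \( \pm1 \) does not imply Kac's law. The reason is that the real zeros are spread over all distances from \( \pm1 \) between \( 1/n \) and \( 1 \).

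We now drop local assumptions. Recall that the Szeg\H{o} class is defined by \( \log w\in L^1(m) \), or equivalently by \( \sum\alpha_k^2<\infty \). Even in this class the growth need not be logarithmic.

\begin{theorem}
\label{thm:4}
There is an absolute constant \( C \) such that for every \( \mu \) and \( n\geq2 \)
\[
\E_n(\mu)\leq\frac2\pi\log n+C\Big(\log n+\sum_{k<n}\artanh|\alpha_k|\Big)^{1/2}.
\]
In particular, \( \E_n(\mu)=o(n^{1/4}) \) in the Szeg\H{o} class. Conversely, for any positive sequence \( \epsilon_n\to0 \) there is a measure in the Szeg\H{o} class with \( \E_n(\mu)\geq\epsilon_nn^{1/4} \) for infinitely many \( n \).
\end{theorem}

Finally, we settle the question from \cite{AY2} for random recurrence coefficients with any power rate of decay. Here \( \E_n(\mu) \) is still an average over the \( \eta_i \) alone, so it is a random variable.

\begin{theorem}
\label{thm:5}
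Let \( \gamma\geq0 \). Assume that the variables \( \artanh\alpha_k \) are independent and centered, and that for some \( c,C>0 \)
\[
|\artanh\alpha_k|\leq C(k+1)^{-\gamma}, \qquad \mathrm{Var}(\artanh\alpha_k)\geq c(k+1)^{-2\gamma}.
\]
Then, in probability,
\[
\lim_{n\to\infty}\frac{\E_n(\mu)}{\log n}=\begin{cases}1-2\gamma+4\gamma/\pi, & 0\leq\gamma\leq1/2,\\ 2/\pi, & \gamma\geq1/2.\end{cases}
\]
\end{theorem}

For example, \( \E_n(\mu)/\log n\to1 \) if the \( \alpha_k \) are i.i.d.\ with any nondegenerate symmetric law compactly supported in \( (-1,1) \). The term \( 1-2\gamma \) counts a new family of zeros, most of which are closer to \( \pm1 \) than any power of \( 1/n \).

Theorems~\ref{thm:1} and~\ref{thm:2} rest on Lemma~\ref{lem:main}, which bounds \( h_n(x) \) in terms of a single trial polynomial and needs no asymptotics of \( \varphi_n \). The lemma localizes an idea from the proof of Rakhmanov's theorem by M\'at\'e, Nevai, and Totik \cite{MNT85}, namely the comparison of \( \mu \) with its Bernstein--Szeg\H{o} approximation. Within the Szeg\H{o} class, related local estimates appear in \cite{MNT91,BD,Bess}. Lemma~\ref{lem:growth} is a variant of known bounds for Green functions at points of density \cite{Totik}. The proofs of Theorems~\ref{thm:4} and~\ref{thm:5} treat \eqref{szego} as the equation of a Stieltjes string. The random case follows the picture behind Dyson's disordered chain \cite{Dyson} and Sinai's walk \cite{Sinai}, where Cheliotis \cite{Chel} found a related renewal structure on the logarithmic scale.

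\section{Auxiliary Estimates}

The letters \( c,C \) denote positive constants that do not depend on \( n \) and may change from line to line. In this section they are absolute unless stated otherwise. We always take \( n\geq2 \), and \( |B| \) is the Lebesgue measure of \( B\subset\R \).

The reflection \( \xi\mapsto-\xi \) of the measure replaces \( \varphi_k(z) \) by \( (-1)^k\varphi_k(-z) \) and \( \alpha_k \) by \( (-1)^{k+1}\alpha_k \), and it interchanges \( \E_n^+ \) and \( \E_n^- \). We therefore deal with positive zeros. Since \( b_k(1/z)=1/b_k(z) \), we have \( h_n(1/z)=h_n(z) \), and \eqref{intensity} gives
\begin{equation}
\label{Eplus}
\E_n^+(\mu)=\frac2\pi\int_0^1\frac{\sqrt{1-h_n^2(x)}}{1-x^2}\,\dd x=\frac1\pi\int_0^\infty\varrho_n(s)\,\dd s,
\end{equation}
where \( x=\tanh(s/2) \) and \( \varrho_n(s):=\sqrt{1-h_n^2(x)}\leq1 \). The part of the integral over \( [x_0,1] \) is the expected number of zeros in \( [x_0,1/x_0] \). The Christoffel--Darboux formula \cite[Theorem~2.2.7]{Simon1} reads
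\begin{equation}
\label{CD}
(1-z\bar\zeta)K_n(z,\zeta)=\varphi_{n+1}^*(z)\overline{\varphi_{n+1}^*(\zeta)}-\varphi_{n+1}(z)\overline{\varphi_{n+1}(\zeta)}.
\end{equation}
Taking \( z=x \) and \( \zeta\to1/x \) gives \( x^nK_n(x,1/x)=\varphi_{n+1}^*(x)^2b_{n+1}'(x) \). Hence
\begin{equation}
\label{corr}
h_n(x)=\frac{x^nK_n(x,1/x)}{K_n(x,x)}, \qquad x>0.
\end{equation}

Let \( \Po_x(\xi):=(1-x^2)/|1-x\xi|^2 \) be the Poisson kernel. For finite positive measures let
\[
\hel(\nu_1,\nu_2):=\Big(\int\big(\sqrt{\dd\nu_1}-\sqrt{\dd\nu_2}\big)^2\Big)^{1/2}
\]
be the Hellinger distance. It is a metric, and its square does not exceed the total variation of \( \nu_1-\nu_2 \).

\begin{lemma}
\label{lem:main}
Let \( x\in(-1,1) \). For every polynomial \( q \) of degree at most \( n \) with \( q(x)=0 \),
\[
|h_n(x)|\leq8\,\hel\big(|q|^2\mu,\Po_xm\big).
\]
\end{lemma}
\proof
The case \( q\equiv0 \) is trivial. Since \( |\|q\|_{L^2(\mu)}-1|\leq\hel(|q|^2\mu,\Po_xm) \), normalizing \( q \) at most doubles the distance. So we assume that \( \|q\|_{L^2(\mu)}=1 \), denote the distance by \( d \), and prove that \( |h_n(x)|\leq4d \).

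Put \( \beta:=b_{n+1}(x)\in(-1,1) \) and
\[
\Psi:=\frac{\varphi_{n+1}^*-\beta\varphi_{n+1}}{\sqrt{1-\beta^2}}, \qquad \Psi^*:=\frac{\varphi_{n+1}-\beta\varphi_{n+1}^*}{\sqrt{1-\beta^2}}.
\]
The polynomial \( \Psi \) has no zeros in the closed unit disk, \( \Psi^*(x)=0 \), and \( \Psi^*=\xi^{n+1}\overline\Psi \) on \( \T \). Formula \eqref{CD} remains valid with \( \Psi,\Psi^* \) in place of \( \varphi_{n+1}^*,\varphi_{n+1} \). We claim that
\begin{equation}
\label{two}
\int|\Psi|^2\Po_x\,\dd\mu=1 \qquad\text{and}\qquad \int\frac{|q|^2}{|\Psi|^2}\,\dd m=1.
\end{equation}
The first identity is \( \int|K_n(\xi,x)|^2\dd\mu=K_n(x,x) \), because \( K_n(z,x)=\Psi(z)\Psi(x)/(1-xz) \). For the second, let \( \deg p\leq n \) and \( |z|<1 \). Then
\[
\int p(\xi)K_n(z,\xi)\frac{\dd m}{|\Psi|^2}=\Psi(z)\int\frac{p(\xi)}{\Psi(\xi)}\frac{\dd m}{1-z\bar\xi}-\Psi^*(z)\int\frac{\xi^{-n-1}p(\xi)}{\overline{\Psi(\xi)}}\frac{\dd m}{1-z\bar\xi}=p(z).
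\]
Here the first integral is evaluated by Cauchy's formula, and the second integrand is the conjugate of a holomorphic function that vanishes at the origin. So \( K_n \) is also the reproducing kernel for the measure \( |\Psi|^{-2}m \), and the two inner products agree on polynomials of degree at most \( n \). This proves \eqref{two}.

Consider in \( L^2(\Po_xm) \) the functions
\[
X:=|\Psi|\sqrt w, \qquad Y:=\frac{|q|}{|\Psi|\sqrt{\Po_x}}.
\]
By \eqref{two}, \( \|X\|\leq1 \) and \( \|Y\|=1 \). The product \( XY=|q|\sqrt{w/\Po_x} \) does not involve \( \Psi \). It satisfies \( \|XY\|\leq1 \) and \( \int XY\Po_x\dd m=1-d^2/2 \). Therefore \( \|X-Y\|\leq d \) and \( \|XY-1\|\leq d \). As \( \sqrt{XY} \) lies between \( X \) and \( Y \),
\[
|Y-1|\leq|Y-X|+\big|\sqrt{XY}-1\big|\leq|Y-X|+|XY-1|.
\]
Thus \( \|Y-1\|\leq2d \), and \( \int|1-Y^2|\Po_x\dd m\leq4d \) by the Cauchy--Schwarz inequality.

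Finally, the function
\[
F(z):=\frac{\Psi^*(z)}{\Psi(z)}\,\frac{1-xz}{z-x}
\]
is holomorphic in the closed disk and unimodular on \( \T \), and \( F(x)=h_n(x) \). On \( \T \) we have
\[
FY^2\Po_x=\xi\cdot\frac{(1-x\xi)q(\xi)}{\xi-x}\cdot\frac{\xi^n\overline{q(\xi)}}{\Psi^2(\xi)}.
\]
Since \( q(x)=0 \), the right-hand side extends holomorphically to the disk and vanishes at the origin, so its integral is zero. Hence \( h_n(x)=\int F\Po_x\dd m=\int F(1-Y^2)\Po_x\dd m \), which is at most \( 4d \) in modulus.
\qed\endproof

The next two lemmas control the zeros that are very close to \( 1 \).

\begin{lemma}
\label{lem:growth}
There is an absolute constant \( c_0\in(0,1] \) with the following property. Let \( 0<\beta\leq1 \) and \( 0<r_1\leq r_0\leq1 \). Let \( p \) be a polynomial of degree at most \( n \) and \( B:=\{\theta\in[-r_0,r_0]:|p(e^{\ic\theta})|>1\} \). If
\begin{equation}
\label{thin}
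r^{1-\beta}\int_B\max\{r,|\theta|\}^{\beta-2}\,\dd\theta\leq c_0, \qquad r_1\leq r\leq r_0,
\end{equation}
then \( \log|p(e^{\ic t})|\leq C(r_0)\,nr^\beta \) for all \( r\in[r_1,r_0] \) and all complex \( |t|\leq r \).
\end{lemma}
\proof
The function \( v(t):=\log^+|p(e^{\ic t})| \) is continuous and subharmonic in the plane. Taking \( r=r_0 \) in \eqref{thin} gives \( |B|\leq r_0 \). So \( |p|\leq1 \) on a subset of \( \T \) of length at least \( r_0 \), and \( v\leq C(r_0)n \) on \( \R \) by the Remez inequality on the circle \cite{Nazarov}. The Poisson inequality in the two half-planes gives
\[
v(t)\leq n|t|+\frac1\pi\int_\R\frac{|\mathrm{Im}\,t|}{|t-\theta|^2}v(\theta)\,\dd\theta, \qquad t\notin\R.
\]
By subharmonicity, \( M(r):=\max_{|t|\leq r}v(t) \) is at most four times the area average of \( v \) over \( |t|\leq2r \). The average of \( |\mathrm{Im}\,t|/|t-\theta|^2 \) over this disk is at most \( Cr\max\{r,|\theta|\}^{-2} \). Hence, with an absolute constant \( C_0\geq1 \),
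\[
M(r)\leq C(r_0)nr+C_0r\int_B\frac{v(\theta)\,\dd\theta}{\max\{r,|\theta|\}^2}, \qquad r\leq r_0.
\]
Let \( Q:=\max_{r_1\leq r\leq r_0}r^{-\beta}M(r) \). For \( r\in[r_1,r_0] \) and \( \theta\in B \) we have \( v(\theta)\leq Q\max\{r,|\theta|\}^\beta \). Thus \( Q\leq C(r_0)n+C_0c_0Q \), and we take \( c_0:=1/(2C_0) \).
\qed\endproof

\begin{lemma}
\label{lem:jensen}
Let \( 0<r<R\leq1 \). The expected number of positive zeros of \( P_n \) outside \( [e^{-r},e^r] \) is at most \( \frac1\pi\log(3/r) \). The expected number inside this interval is at most
\[
\frac1{\log(R/r)}\left(C+\log\max_{|t|\leq R}\frac{K_n(e^{\ic t},e^{\ic t})}{K_n(1,1)}\right).
\]
\end{lemma}
\proof
The point \( x=e^{-r} \) corresponds in \eqref{Eplus} to \( s=\log\coth(r/2)\leq\log(3/r) \), which gives the first claim. For the second, apply Jensen's formula to \( P_n(e^{\ic t}) \) in \( |t|\leq R \) and take expectations. It remains to note that \( \E\log|P_n(z)|\leq\frac12\log K_n(z,z) \) and \( \E\log|P_n(1)|=\frac12\log K_n(1,1)+\E\log|\eta_0| \).
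\qed\endproof

We shall often combine this lemma with the trivial bound \( K_n(1,1)\geq\varphi_0^2=1 \).

The remaining estimates involve the recurrence coefficients. The matrices \( \Gamma_k \) in \eqref{szego} have a common orthonormal eigenbasis, with eigenvalues \( e^{\pm\artanh\alpha_k} \). In particular,
\begin{equation}
\label{crude}
K_n(z,z)\leq2(n+1)\max\{1,|z|\}^{2n}\exp\Big(2\sum_{k<n}\artanh|\alpha_k|\Big).
\end{equation}
For fixed \( n \), define
\begin{equation}
\label{walk}
S_0:=0, \qquad S_j:=2\sum_{i=1}^j\artanh\alpha_{n-i}, \quad 1\leq j\leq n.
\end{equation}

\begin{lemma}
\label{lem:tail}
Let \( H\geq1 \) and \( 0=j_0<\cdots<j_k=n \). If the oscillation of \( S \) on each \( [j_{i-1},j_i] \) is at most \( H \), then
\[
\int_{2H+\log(6n)}^\infty\varrho_n(s)\,\dd s\leq C\Big(k+\frac{\log n}H\Big).
\]
\end{lemma}
\proof
Within one of the \( k \) stretches, any product \( G \) of consecutive matrices \( \Gamma_i \) satisfies \( \|G^{\pm1}\|\leq e^{H/2} \). Consequently \( \|G^{-1}\mathrm{diag}(z,1)G\|\leq1+|z-1|e^H \). Moving the matrices \( \Gamma_i \) to the left within each stretch, we get from \eqref{szego} that
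\[
K_n(z,z)\leq2(n+1)e^{kH}\big(1+|z-1|e^H\big)^{2n}.
\]
Now apply Lemma~\ref{lem:jensen} with \( R=e^{-H}/(2n) \) and \( r=e^{-H}R \), and note that \( \log(3/r)=2H+\log(6n) \).
\qed\endproof

Write \( \lambda:=e^{-s} \), so that \( x=\tanh(s/2)=(1-\lambda)/(1+\lambda) \), and put
\[
y_j:=e^{S_j}\frac{1-xb_{n-j}(x)}{1+xb_{n-j}(x)}, \quad 0\leq j\leq n, \qquad y_{n+1}:=0.
\]
By \eqref{szego},
\[
\frac{1-b_{k+1}}{1+b_{k+1}}=\frac{1+\alpha_k}{1-\alpha_k}\cdot\frac{1-xb_k}{1+xb_k}.
\]
Moreover, multiplying \( b \) by \( x \) changes \( y=(1-b)/(1+b) \) into \( (y+\lambda)/(1+\lambda y) \). Since \( b_0=1 \), it follows that
\begin{equation}
\label{riccati}
y_j=\frac{y_{j+1}+\lambda e^{S_j}}{1+\lambda e^{-S_j}y_{j+1}}, \quad 0\leq j\leq n, \qquad h_n(x)=-\frac{\dd}{\dd s}\log y_0.
\end{equation}
In the strip \( |\mathrm{Im}\,s|<\pi/2 \) we have \( |x|<1 \), so \( y_0 \) has positive real part. Thus \( \log y_0 \) is holomorphic there with imaginary part bounded by \( \pi/2 \), and
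\begin{equation}
\label{second}
\Big|\frac{\dd^2}{\dd s^2}\log y_0\Big|\leq C, \qquad s\in\R.
\end{equation}
We use this together with Landau's inequality: if \( g=\mathcal O(\epsilon) \) and \( g''=\mathcal O(1) \) on an interval of length at least \( 1 \), where \( \epsilon\leq1 \), then \( g'=\mathcal O(\sqrt\epsilon) \) there.

For a set of indices \( I\subset\{0,\ldots,n\} \), let \( M^\pm(I):=\sum_{j\in I}e^{\pm S_j} \).

\begin{lemma}
\label{lem:window}
Let \( s\geq0 \).

\emph{(a)} If \( |S_j|\leq\epsilon \) for \( 0\leq j<l \), then \( |\log y_0|\leq\epsilon+2\artanh(e^{-2\lambda l}) \).

\emph{(b)} If \( I=\{j,\ldots,l-1\} \), then, with the usual conventions when \( y_l=0 \),
\[
y_j\leq\lambda M^+(I)+\frac1{\lambda M^-(I)+1/y_l}, \qquad \frac1{y_j}\leq\lambda M^-(I)+\frac1{\lambda M^+(I)+y_l}.
\]
\end{lemma}
\proof
(a) As \( \lambda\leq1 \), the right-hand side of the recursion in \eqref{riccati} is nondecreasing in \( y_{j+1} \) and in \( S_j \). We may therefore bound \( y_0 \) from above and below by keeping \( y_l \) and replacing \( S_j \), \( j<l \), by a constant \( S=\pm\epsilon \). Then each step multiplies \( (1-e^{-S}y)/(1+e^{-S}y) \) by \( x\leq e^{-2\lambda} \), and the claim follows.

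(b) The maps \( F_a(y):=y+a \) and \( G_c(y):=y/(1+cy) \), \( a,c>0 \), are increasing on \( [0,\infty) \). They satisfy \( F_a\circ F_{a'}=F_{a+a'} \), \( G_c\circ G_{c'}=G_{c+c'} \), and
\[
G_c(F_a(y))\leq\frac{y+a}{1+cy}\leq F_a(G_c(y)).
\]
Repeated use of these inequalities gives \( G_c(F_a(y_l))\leq y_j\leq F_a(G_c(y_l)) \) with \( a=\lambda M^+(I) \) and \( c=\lambda M^-(I) \).
\qed\endproof

The last lemma of this section says that a record swing of \( S \) produces one real zero on average.

\begin{lemma}
\label{lem:corner}
Let \( I_1,I_2,I_3 \) be consecutive nonempty blocks of indices in \( \{0,\ldots,n\} \) with \( 0\in I_1 \), and write \( M_i^\pm:=M^\pm(I_i) \). Assume that
\[
\max\left\{\frac{M_2^+}{M_1^+},\,\frac{M_1^+}{M_3^+},\,\frac{M_1^-}{M_2^-},\,\frac{M_3^-}{M_2^-}\right\}\leq\epsilon\leq e^{-2}.
\]
Put
\[
\sigma:=\frac12\log\big(M_1^+M_2^-\big), \qquad J:=\left[\sigma-\frac14\log\frac{M_2^-}{M_1^-},\ \sigma+\frac14\log\frac{M_3^+}{M_1^+}\right].
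\]
Then \( J\subset(0,\infty) \) and
\[
\frac1\pi\int_J\varrho_n(s)\,\dd s=1+\mathcal O\big(\epsilon^{1/8}|J|\big).
\]
The same holds with \( M^+ \) and \( M^- \) interchanged. If the two versions apply, in either order, to \( (I_1,I_2,I_3) \) and to \( (I_1\cup I_2,I_3,I_4) \), then the second interval lies to the right of the first, and the gap between them is at most the \( \epsilon \) of the first triple.
\end{lemma}
\proof
As \( M_1^+M_1^-\geq1 \), we have \( J\subset(0,\infty) \). Also \( |J|\geq1 \). For \( s\in J \),
\[
\lambda^2M_1^+M_1^-\leq\sqrt\epsilon, \qquad \lambda^2M_3^+M_2^-\geq1/\sqrt\epsilon.
\]
Let
\[
Z:=\lambda M_1^++\frac1{\lambda M_2^-}=2\sqrt{M_1^+/M_2^-}\,\cosh(s-\sigma).
\]
Lemma~\ref{lem:window}(b) for \( I_1\cup I_2 \) gives \( y_0\leq(1+\epsilon)Z \). If \( l \) is the first index of \( I_2 \), the same lemma for \( I_2\cup I_3 \) gives
\[
\frac1{y_l}\leq\lambda\big(M_2^-+M_3^-\big)+\frac1{\lambda M_3^+}\leq(1+2\sqrt\epsilon)\lambda M_2^-.
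\]
Applying it once more to \( I_1 \), and using \( \lambda M_1^-Z\leq2\sqrt\epsilon \), we obtain
\[
\frac1{y_0}\leq\lambda M_1^-+\frac{1+2\sqrt\epsilon}Z\leq\frac{1+4\sqrt\epsilon}Z.
\]
Thus \( \log y_0=\log Z+\mathcal O(\sqrt\epsilon) \) on \( J \). By \eqref{riccati}, \eqref{second}, and Landau's inequality, \( h_n=-\tanh(s-\sigma)+\mathcal O(\epsilon^{1/4}) \). Hence
\[
\varrho_n(s)=\frac1{\cosh(s-\sigma)}+\mathcal O(\epsilon^{1/8}), \qquad s\in J.
\]
The main term has integral \( \pi+\mathcal O(\epsilon^{1/4}) \) over \( J \), which proves the formula.

Lemma~\ref{lem:window}(b) is symmetric under \( y\leftrightarrow1/y \), \( M^+\leftrightarrow M^- \), which gives the second version. Finally, if the first version applies to \( (I_1,I_2,I_3) \), the gap equals \( \frac12\log(1+M_1^-/M_2^-)+\frac14\log(1+M_2^+/M_1^+)\in(0,\epsilon] \). The other order is symmetric.
\qed\endproof

\section{Proof of Theorem~\ref{thm:1}}

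In this section \( 1 \) is admissible and constants may depend on \( \mu \). We identify \( e^{\ic\theta} \) with \( \theta\in(-\pi,\pi] \) and put \( a(r):=\mu(\{r\leq|\theta|\leq2r\}) \).

\begin{lemma}
\label{lem:poly}
There are \( r_*>0 \) and an integer \( A\geq1 \) such that
\begin{equation}
\label{doubling}
a(r)\geq cr^A, \qquad a(r')\leq C\max\{r'/r,r/r'\}^Aa(r), \qquad 0<r\leq r_*,\quad r'>0.
\end{equation}
Moreover, the set \( B_0:=\{\theta:w(e^{\ic\theta})<|\theta|^A\} \) satisfies \( |B_0\cap[-r,r]|=o(r) \) as \( r\to0 \).
\end{lemma}
\proof
Suppose that \( c_j\mu_{\delta_j}\to\nu \) as in the definition of admissibility. Then \( c_ja(\tau\delta_j)\to\nu(\{\tau\leq|t|\leq2\tau\}) \) uniformly in \( \tau\in[1,2] \), and these limits are bounded away from zero and infinity. Since every sequence tending to zero has such a subsequence, there are \( r_* \) and \( C \) such that \( a(r)>0 \) and \( C^{-1}\leq a(\tau r)/a(r)\leq C \) for \( r\leq r_* \) and \( \tau\in[1,2] \). Iteration gives \eqref{doubling} for \( r'\leq r_* \). For \( r'>r_* \) use \( a(r')\leq1\leq Cr^{-A}a(r) \).

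Along the same subsequences, \( \delta_jw(e^{\ic\delta_jt})/a(\delta_j) \) converges in \( L^1(1\leq|t|\leq2) \) to an almost everywhere positive function. On the set where \( \delta_jt\in B_0 \), this quantity is at most \( C\delta_j \) by \eqref{doubling}. Hence \( |B_0\cap\{r\leq|\theta|\leq2r\}|=o(r) \), and summing over dyadic scales proves the last claim.
\qed\endproof

\begin{lemma}
\label{lem:meso}
If \( \delta_j\to0 \) and \( n_j\delta_j\to\infty \), then \( h_{n_j}(e^{-\delta_j})\to0 \).
\end{lemma}
\proof
It suffices to prove this along a subsequence for which \( \nu_j:=c_j\mu_{\delta_j}\to\nu \). Since \( c_ja(\delta_j) \) is bounded, \eqref{doubling} gives
\begin{equation}
\label{annuli}
\nu_j\big(\{2^k\leq|t|\leq2^{k+1}\}\big)\leq C2^{A|k|}, \qquad k\in\mathbb Z,
\end{equation}
and the same bound holds for \( \nu \). Thus \( \dd\widetilde\nu:=(1+t^2)t^{2A}\dd\nu \) is a locally finite measure on \( \R \) of polynomial growth. Its density is positive almost everywhere, so there is \( g_0\geq0 \) in \( L^2(\widetilde\nu) \) with
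\[
g_0^2\,\dd\widetilde\nu=\frac{\dd t}{\pi(1+t^2)}.
\]
Given \( \epsilon>0 \), choose a Schwartz function \( g \) with compactly supported Fourier transform such that \( \|g-g_0\|_{L^2(\widetilde\nu)}\leq\epsilon \). This is possible because such functions are dense in the Schwartz space, which is densely and continuously embedded in \( L^2(\widetilde\nu) \).

By Poisson summation, \( G_j(\theta):=\sum_{k\in\mathbb Z}g((\theta+2\pi k)/\delta_j) \) is a trigonometric polynomial of degree \( l_j=\mathcal O(1/\delta_j)=o(n_j) \). Moreover, \( G_j(\delta_jt)\to g(t) \) locally uniformly, and \( |G_j(\delta_jt)|\leq C_M(1+|t|)^{-M} \) for \( |t|\leq\pi/\delta_j \) and every \( M \). Put \( x_j:=e^{-\delta_j} \) and
\[
q_j(e^{\ic\theta}):=\sqrt{c_j}\,\delta_j^{-A-1}\big(e^{\ic\theta}-x_j\big)\big(e^{\ic\theta}-1\big)^Ae^{\ic l_j\theta}G_j(\theta).
\]
For large \( j \) this is a polynomial of degree at most \( n_j \) that vanishes at \( x_j \).

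In the variable \( t=\theta/\delta_j \), the measures \( |q_j|^2\mu \) converge to \( |g|^2\widetilde\nu \) in total variation on compact subsets of \( \R\setminus\{0\} \). They have no atom at the origin. By \eqref{annuli} and the decay of \( G_j \), their masses near the origin and near infinity are uniformly small. So the convergence holds in total variation on \( \R \). In the same variable, \( \Po_{x_j}m \) converges in total variation to \( g_0^2\widetilde\nu \). Lemma~\ref{lem:main} now yields
\[
\limsup_{j\to\infty}|h_{n_j}(x_j)|\leq8\,\hel\big(|g|^2\widetilde\nu,g_0^2\widetilde\nu\big)\leq8\epsilon,
\]
and \( \epsilon \) is arbitrary.
\qed\endproof

\begin{lemma}
\label{lem:upper}
For every \( \beta\in(0,1) \) there is \( C_\beta \) such that \( K_n(e^{\ic t},e^{\ic t})\leq n^{C_\beta} \) for all complex \( |t|\leq n^{-1/\beta} \) and all large \( n \).
\end{lemma}
\proof
Let \( \epsilon>0 \) be small, and choose \( r_0\leq1 \) so that \( |B_0\cap[-r,r]|\leq\epsilon r \) for \( r\leq r_0 \). Put \( r_1:=n^{-1/\beta} \) and \( L:=2\pi(\epsilon r_1)^{-A-1} \). Let \( \deg p\leq n \), \( \|p\|_{L^2(\mu)}\leq1 \), and
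\[
B:=\{\theta\in[-r_0,r_0]:|p(e^{\ic\theta})|^2>L\}.
\]
Outside \( B_0\cup[-\epsilon r_1,\epsilon r_1] \) we have \( w\geq(\epsilon r_1)^A \). By Chebyshev's inequality, the part of \( B \) lying there has measure at most \( \epsilon r_1 \). Hence \( |B\cap[-r,r]|\leq4\epsilon r \) for every \( r\geq r_1 \).

A dyadic decomposition now bounds the left-hand side of \eqref{thin} by \( C\epsilon/(1-\beta) \). We fix \( \epsilon \) so that this is at most \( c_0 \). Lemma~\ref{lem:growth}, applied to \( p/\sqrt L \) with \( r=r_1 \), gives \( |p(e^{\ic t})|^2\leq C(r_0)L \) for \( |t|\leq r_1 \). The supremum of the left-hand side over all such \( p \) is \( K_n(e^{\ic t},e^{\ic t}) \).
\qed\endproof

To finish the proof of Theorem~\ref{thm:1}, fix \( \beta\in(1/2,1) \). By Lemma~\ref{lem:meso}, \( h_n(e^{-\delta})\to0 \) uniformly for \( n^{-\beta}\leq\delta\leq n^{\beta-1} \). So \eqref{Eplus} gives
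\[
\pi\E_n^+(\mu)\geq(2\beta-1-o(1))\log n.
\]
On the other hand, Lemma~\ref{lem:upper} and Lemma~\ref{lem:jensen} with \( R=n^{-1/\beta} \) and \( r=n^{-1/\beta^2} \) give
\[
\pi\E_n^+(\mu)\leq\beta^{-2}\log n+\mathcal O_\beta(1).
\]
Letting \( \beta\to1 \) proves the claim for \( \E_n^+ \), and reflection proves it for \( \E_n^- \). \qed

\section{Proof of Theorem~\ref{thm:2}}

We work at the point \( 1 \) and write \( N:=N_n^+ \). Put
\[
\dd\nu:=\big(\sqrt{w/w_+}-1\big)^2\dd m+w_+^{-1}\dd\mu_s.
\]
Condition \eqref{dini} says that \( \int|\xi-1|^{-1}\dd\nu<\infty \). It implies \( \nu(\{|\xi-1|<\delta\})=o(\delta) \). By the Cauchy--Schwarz inequality, \( 1 \) is then a Lebesgue point of \( \mu \) with density \( w_+ \).

We use the universality theorem of Eichinger, Luki\'c, and Simanek for the unit circle \cite{ELS}. Its only hypothesis is that the Poisson integral of \( \mu \) has a nontangential limit \( w_+\in(0,\infty) \) at \( 1 \), which holds at such a Lebesgue point. For polynomials with real coefficients its conclusion is that
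\begin{equation}
\label{sine}
\frac{e^{n(t+t')/(2N)}}{K_n(1,1)}\sum_{k=0}^n\varphi_k\big(e^{-t/N}\big)\varphi_k\big(e^{-t'/N}\big)\to\frac{\sinh((t+t')/2)}{(t+t')/2}
\end{equation}
locally uniformly for complex \( t,t' \).

\begin{lemma}
\label{lem:christoffel}
We have \( (1-o(1))n\leq N\leq Cn \). If \( \alpha_n\to0 \), then \( N/n\to1 \).
\end{lemma}
\proof
At a Lebesgue point the Fej\'er means converge, so \( \int|1+\xi+\cdots+\xi^n|^2\dd\mu=(w_++o(1))n \). The extremal property of \( K_n(1,1) \) gives the lower bound.

By \eqref{dini}, the set \( B_1:=\{\theta:w(e^{\ic\theta})<w_+/4\} \) satisfies \( \int_{B_1}|\theta|^{-1}\dd\theta<\infty \). Let \( p:=K_n(\cdot,1)/\sqrt{K_n(1,1)} \), which has norm \( 1 \) in \( L^2(\mu) \). For \( L\geq1 \) put
\[
v_L(t):=\log^+\frac{|p(e^{\ic t})|^2}{Ln}.
\]
By Chebyshev's inequality, the set of \( \theta\in(-\pi,\pi]\setminus B_1 \) with \( v_L(\theta)>0 \) has measure at most \( 8\pi/(w_+Ln) \). Hence, for \( 0<\rho\leq1 \),
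\begin{equation}
\label{smallset}
\int_{\{|\theta|\leq\rho,\ v_L(\theta)>0\}}\frac{\dd\theta}{\max\{1/n,|\theta|\}}\leq\epsilon(\rho,L):=\int_{B_1\cap[-\rho,\rho]}\frac{\dd\theta}{|\theta|}+\frac{8\pi}{w_+L}.
\end{equation}
Fix \( r_0 \) and \( L_0 \) with \( \epsilon(r_0,L_0)\leq c_0 \). Lemma~\ref{lem:growth} with \( \beta=1 \) and \( r_1=1/n \) shows that, for large \( n \),
\begin{equation}
\label{vL}
v_L(\theta)\leq C_1n\max\{1/n,|\theta|\}, \qquad |\theta|\leq r_0,\quad L\geq L_0,
\end{equation}
where \( C_1 \) depends only on \( r_0 \). Taking \( \theta=0 \) and \( L=L_0 \) gives \( N\leq Cn \).

Now let \( \alpha_n\to0 \). Then \( \max_\R v_L=o(n) \) by \eqref{crude}. Fix \( T\geq1 \), \( \rho\leq r_0 \), and \( L\geq L_0 \). By \eqref{smallset} and \eqref{vL},
\[
v_L(\ic T/n)\leq\frac T{\pi n}\int_\R\frac{v_L(\theta)\,\dd\theta}{\theta^2+T^2/n^2}\leq C_1\epsilon(\rho,L)T+o(1).
\]
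If \( N/n\to\kappa\geq1 \) along a subsequence, then \eqref{sine} with \( t=TN/n \) and \( t'=0 \) turns this into
\[
\frac\kappa{w_+}e^{-T}\left(\frac{\sinh(\kappa T/2)}{\kappa T/2}\right)^2\leq Le^{C_1\epsilon(\rho,L)T}.
\]
Letting \( T\to\infty \) gives \( \kappa\leq1+C_1\epsilon(\rho,L) \). Letting \( \rho\to0 \) and \( L\to\infty \) gives \( \kappa=1 \).
\qed\endproof

\begin{lemma}
\label{lem:dini}
Put \( \Delta(x):=(\int\Po_x\,\dd\nu)^{1/2} \). Then
\[
|h_n(x)|\leq32\Delta(x)+24x^{n/2}, \quad 0\leq x<1, \qquad\text{and}\qquad \int_0^1\frac{\Delta^2(x)}{1-x^2}\,\dd x<\infty.
\]
\end{lemma}
\proof
Let \( l:=\lfloor(n+1)/2\rfloor\geq n/2 \) and
\[
q(z):=\sqrt{\frac{1-x^2}{w_+}}\,(z-x)\left(\frac{1-(xz)^l}{1-xz}\right)^2.
\]
This polynomial has degree at most \( n \). On \( \T \) we have \( |q|^2=\chi^2\Po_x/w_+ \), where \( \chi:=|1-(x\xi)^l|^2 \) satisfies \( \chi\leq4 \) and \( |\chi-1|\leq3x^l \). Therefore
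\[
\hel\big(|q|^2\mu,\Po_xm\big)\leq\hel\big(|q|^2\mu,\chi^2\Po_xm\big)+3x^l\leq4\Delta(x)+3x^l,
\]
and Lemma~\ref{lem:main} gives the first claim. The second follows from Fubini's theorem, since \( |\xi-x|\geq\max\{1-x,|\xi-1|/2\} \) implies \( \int_0^1|\xi-x|^{-2}\dd x\leq C/|\xi-1| \).
\qed\endproof

Put \( x_n:=1-n^{-1/2} \) and
\[
R_n^+:=\frac2\pi\int_0^{x_n}\frac{1-\sqrt{1-h_n^2(x)}}{1-x^2}\,\dd x.
\]
The numerator lies between \( h_n^2/2 \) and \( h_n^2 \). By Lemma~\ref{lem:dini}, the integrands have a common integrable majorant, so \( R_n^+ \) is bounded. If \( \alpha_n\to0 \), then \( b_n\to0 \) locally uniformly in the disk \cite[Theorem~1.7.4]{Simon1}, and \( R_n^+\to0 \) by dominated convergence. Conversely, the functions \( h_n \) are uniformly Lipschitz on \( [0,1/2] \) by \eqref{second}. Hence \( R_n^+\to0 \) forces \( h_n(0)=b_n(0)=-\alpha_{n-1}\to0 \).

Fix \( T\geq1 \). For large \( n \), formula \eqref{Eplus} can be written as
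\begin{multline*}
\E_n^+(\mu)=\frac1\pi\log\coth\frac T{2N}-R_n^+-\frac2\pi\int_{x_n}^{e^{-T/N}}\frac{1-\sqrt{1-h_n^2(x)}}{1-x^2}\,\dd x\\
+\frac1\pi\int_0^T\frac{\sqrt{1-h_n^2(e^{-t/N})}}{N\sinh(t/N)}\,\dd t.
\end{multline*}
By Lemmas~\ref{lem:christoffel} and~\ref{lem:dini}, the first integral is \( o(1)+\mathcal O(e^{-cT}) \). By \eqref{corr} and \eqref{sine}, \( h_n(e^{-t/N})\to t/\sinh t \) uniformly in a complex neighborhood of \( [0,T] \). These functions are even in \( t \) and equal \( 1 \) at \( t=0 \), so \( 1-h_n^2(e^{-t/N})\leq C_Tt^2 \) on \( [0,T] \). The second integral therefore tends to \( \int_0^Tt^{-1}f(t)\dd t \). Letting \( n\to\infty \) and then \( T\to\infty \), we obtain from \eqref{A0} that
\[
\E_n^+(\mu)=\frac1\pi\log N_n^++\frac{A_0}2-R_n^++o(1).
\]
Add the corresponding formula for the reflected measure and put \( R_n:=R_n^++R_n^- \). Together with Lemma~\ref{lem:christoffel}, this proves the theorem. \qed

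\section{Proof of Theorem~\ref{thm:3}}

Both examples come from one perturbative estimate.

\begin{lemma}
\label{lem:perturb}
There are absolute constants \( \epsilon_0\in(0,1/2] \) and \( c,C>0 \) with the following property. Let \( n^{-1/2}\leq a \) and \( 2a\leq a'\leq1 \), and let \( \omega:[a,a']\to[0,\epsilon_0] \) be nondecreasing. Let \( w=1+v \) be a symmetric weight such that \( |v|\leq\epsilon_0 \) on \( \T \) and \( v(e^{\ic\theta})=\omega(|\theta|)\sin(n|\theta|) \) for \( a\leq|\theta|\leq a' \). Then
\[
\E_n(w\,m)\leq\frac2\pi\log n+C-c\,\Omega^2, \qquad \Omega^2:=\int_a^{a'}\omega^2(\theta)\frac{\dd\theta}\theta.
\]
\end{lemma}
\proof
Let \( U \) be the compression of multiplication by \( v \) to the polynomials of degree at most \( n \) in \( L^2(m) \). For real \( y \) we have \( K_n(\cdot,y)=(I+U)^{-1}k_y \), where \( k_y(z):=\sum_{i\leq n}y^iz^i \). Let \( x=e^{-\delta} \) with \( a\leq\delta\leq a'/2 \). Put \( u:=k_x/\|k_x\| \) and \( u^*:=x^nk_{1/x}/\|k_x\| \), so that \( u^*=\xi^n\bar u \) on \( \T \). By \eqref{corr},
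\[
h_n(x)=\frac{\langle(I+U)^{-1}u,u^*\rangle}{\langle(I+U)^{-1}u,u\rangle}.
\]
Since \( (I+U)^{-1}=I-U+U(I+U)^{-1}U \) and \( \|(I+U)^{-1}\|\leq2 \), we get
\[
2|h_n(x)|\geq\Big|\int v\,\xi^{-n}u^2\,\dd m\Big|-|\langle u,u^*\rangle|-2\int v^2|u|^2\,\dd m.
\]
Here \( \langle u,u^*\rangle=\mathcal O(nx^n) \), and \( u \) differs from \( u_x:=\sqrt{1-x^2}/(1-x\xi) \) by \( \mathcal O(x^n) \) in \( L^2(m) \). Both errors are \( \mathcal O(a/\delta) \). As \( |u_x|^2=\Po_x \), the complement of \( \{a\leq|\theta|\leq a'\} \) contributes \( \mathcal O(a/\delta+\delta/a') \) to the two integrals.

On \( \{a\leq|\theta|\leq a'\} \) we have
\[
v\,\xi^{-n}=\mathrm{sgn}(\theta)\,\omega(|\theta|)\,\frac{1-\xi^{-2n}}{2\ic}.
\]
The supremum and the variation of \( u_x^2 \) are \( \mathcal O(1/\delta) \), and \( \omega \) is monotone. Integration by parts therefore shows that the term with \( \xi^{-2n} \) contributes \( \mathcal O(1/(n\delta))=\mathcal O(a/\delta) \). By parity, the other term contributes \( \frac1{2\pi}\int_a^{a'}\omega(\theta)\,\mathrm{Im}\,u_x^2\,\dd\theta \). This is at least \( c\,\omega(\delta) \), because
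\[
\mathrm{Im}\,u_x^2=\frac{2x(1-x^2)(1-x\cos\theta)\sin\theta}{|1-xe^{\ic\theta}|^4}
\]
is positive on \( (0,\pi) \) and is at least \( c/\delta \) on \( [\delta,2\delta] \). Altogether,
\[
|h_n(e^{-\delta})|\geq c\,\omega(\delta)-C\epsilon_0\int_a^{a'}\frac{\delta\,\omega(\theta)}{\delta^2+\theta^2}\,\dd\theta-C\Big(\frac a\delta+\frac\delta{a'}\Big).
\]

Take norms in \( L^2([a,a'/2],\dd\delta/\delta) \). The norm of \( \omega \) is at least \( \Omega-1 \), and that of the last term is bounded. The norm of the integral is at most \( \pi\Omega/2 \), by Young's inequality on the multiplicative half-line. For small \( \epsilon_0 \) we conclude that
\[
\int_a^{a'/2}h_n^2(e^{-\delta})\frac{\dd\delta}\delta\geq c\,\Omega^2-C.
\]
Since \( 1/2\leq w\leq3/2 \), we have \( K_n(z,z)\asymp\sum_{i\leq n}|z|^{2i} \). By Lemma~\ref{lem:jensen} with \( R=2r=1/n \), the intervals \( \pm[e^{-r},e^r] \) contain \( \mathcal O(1) \) zeros on average. Elsewhere we use \( \sqrt{1-h_n^2}\leq1-h_n^2/2 \) in \eqref{Eplus}, and the lemma follows.
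\qed\endproof

Let \( \omega\leq\epsilon_0 \) be nonnegative, continuous, and nondecreasing. Take integers \( n_j\to\infty \) and disjoint intervals \( [a_j,a_j']\subset(0,1] \) tending to the origin, such that \( n_j^{-1/2}\leq a_j\leq a_j'/2 \) and both endpoints are multiples of \( 2\pi/n_j \). Define
\[
w(e^{\ic\theta}):=1+\omega(|\theta|)\sin(n_j|\theta|) \quad\text{for}\quad a_j\leq|\theta|\leq a_j',
\]
and \( w:=1 \) elsewhere. Lemma~\ref{lem:perturb} applies for every \( n=n_j \).

For (a), let \( \omega\equiv\min\{\epsilon,\epsilon_0\} \), let \( n_j \) grow rapidly, and take \( a_j\sim n_j^{-1/2} \) and \( a_j'\sim n_j^{-1/4} \). Then \( \Omega^2\sim\frac14\omega^2\log n_j \). The integral \( \int_0^\theta(w(e^{\ic t})-1)\dd t \) vanishes between the intervals and is \( \mathcal O(1/n_j)=o(\theta) \) on the \( j \)-th one.

For (b), replace \( \omega \) by \( \min\{\omega,\epsilon_0\} \). The divergence of the integral allows us to choose the intervals, and large \( n_j \), so that \( \Omega\to\infty \). The weight is continuous because \( \omega(0)=0 \) and the sines vanish at the endpoints. \qed

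\section{Proof of Theorem~\ref{thm:4}}

Let \( \Lambda:=\log n+\sum_{k<n}\artanh|\alpha_k| \). By \eqref{crude}, \( \log K_n(e^{\ic t},e^{\ic t})\leq C\Lambda \) for \( |t|\leq1/n \). Lemma~\ref{lem:jensen} with \( R=1/n \) and \( r=e^{-\sqrt\Lambda}/n \) gives \( \E_n^+(\mu)\leq\frac1\pi\log n+C\sqrt\Lambda \), and the same bound holds for \( \E_n^-(\mu) \). If \( \sum\alpha_k^2<\infty \), then \( \Lambda=o(\sqrt n) \), so \( \E_n(\mu)=o(n^{1/4}) \).

For the converse, let \( L \) be a large absolute integer. For large \( n \) put
\[
k:=\big\lceil2\epsilon_nn^{1/4}\big\rceil+2, \qquad D:=\left\lfloor\frac n{2L(k+1)(k+2)}\right\rfloor.
\]
Prescribe the beginning of the sequence \eqref{walk} as \( k+1 \) consecutive excursions from \( 0 \). The \( i \)-th excursion goes monotonically to \( (-1)^iiL \) and back, in steps of size \( 1/D \). This takes \( LD(k+1)(k+2)\leq n/2 \) steps, so it involves only coefficients \( \alpha_j \) with \( n/2\leq j<n \). Each of them is at most \( 1/(2D) \) in modulus. The sum of their squares is therefore \( \mathcal O(k^4/n)=o(1) \).

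For \( 3\leq i\leq k \), let \( I_1 \) consist of the first \( i-1 \) excursions, and let \( I_2 \) and \( I_3 \) be the next two. If \( i \) is odd, then summing geometric series gives, with constants independent of \( L \),
\[
\begin{array}{lll}
M_1^+\asymp De^{(i-1)L}, & M_2^+\asymp D, & M_3^+\asymp De^{(i+1)L}, \smallskip\\
M_1^-\asymp De^{(i-2)L}, & M_2^-\asymp De^{iL}, & M_3^-\asymp D.
\end{array}
\]
For even \( i \) the signs are interchanged. So Lemma~\ref{lem:corner} applies with \( \epsilon=Ce^{-2L} \) and \( |J|=L+\mathcal O(1) \). If \( L \) is large enough, we obtain \( k-2 \) disjoint intervals, each contributing at least \( 1/2 \) to \eqref{Eplus}. Thus \( \E_n(\mu)\geq\epsilon_nn^{1/4} \), whatever the remaining coefficients are.

Carry out this construction along a sequence of degrees so sparse that the ranges \( [n/2,n) \) are disjoint and the sums of squares form a convergent series. Set all other coefficients equal to zero. The resulting measure belongs to the Szeg\H{o} class. \qed

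\section{Proof of Theorem~\ref{thm:5}}

The hypotheses are invariant under reflection, so it suffices to treat \( \E_n^+(\mu) \). Put
\[
L:=\log n, \qquad D:=\big\lceil n^{\min\{2\gamma,1\}}\big\rceil.
\]
In this section \( o(\cdot) \) is understood in probability, and an event is \emph{likely} if its probability tends to one. The sequence \eqref{walk} is a random walk with independent, centered, uniformly bounded increments. The \( j \)-th increment has size \( (n-j+1)^{-\gamma} \).

\begin{lemma}
\label{lem:flat}
We have \( \int_0^{\log D}\varrho_n(s)\,\dd s=\log D+o(L) \).
\end{lemma}
\proof
There is nothing to prove for \( \gamma=0 \). Otherwise let \( l:=\lfloor D/L\rfloor \). Since \( \mathrm{Var}\,S_l=\mathcal O(1/L) \), Kolmogorov's inequality gives \( \max_{j\leq l}|S_j|=o(1) \). For \( 0\leq s\leq\log D-\sqrt L \) we have \( \lambda l\to\infty \) uniformly, so \( \log y_0=o(1) \) uniformly by Lemma~\ref{lem:window}(a). By \eqref{riccati}, \eqref{second}, and Landau's inequality, \( h_n=o(1) \) uniformly on this interval. The remaining interval has length \( \sqrt L \).
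\qed\endproof

If \( \gamma\geq1/2 \), then \( D=n \) and \( \mathrm{Var}\,S_n=\mathcal O(L) \). It is therefore likely that the oscillation of the whole walk is at most \( H:=L^{3/4} \). Lemma~\ref{lem:tail} with \( k=1 \) gives \( \int_L^\infty\varrho_n\,\dd s=o(L) \). Hence \( \E_n^+(\mu)=L/\pi+o(L) \), as claimed.

From now on \( \gamma<1/2 \) and
\[
H:=\frac{n^{1/2-\gamma}}{\log L}.
\]
Split \( [0,n] \) into \( \mathcal O(\sqrt L) \) stretches, on each of which \( \sum(n-j+1)^{-2\gamma}\leq Cn^{1-2\gamma}/\sqrt L \). By Hoeffding's maximal inequality, the oscillation of \( S \) on a given stretch exceeds \( H \) with probability at most \( 2\exp(-c\sqrt L/\log^2L) \). Hence Lemma~\ref{lem:tail} yields
\begin{equation}
\label{far}
\int_{2H+\log(6n)}^\infty\varrho_n(s)\,\dd s=o(L).
\end{equation}

It remains to count the record swings of \( S \). By Skorokhod's embedding we may assume that \( S_j=W(\tau_j) \), where \( W \) is a standard Brownian motion and \( 0=\tau_0\leq\cdots\leq\tau_n \). Since the increments are bounded, the oscillation of \( W \) on each \( [\tau_{j-1},\tau_j] \) is bounded by a constant.

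Let \( T_0 \) be the first time at which the range of \( W \) has length \( r_0:=\sqrt L \). We continue inductively. At time \( T_{i-1} \) the motion is at one end of its range, which has length \( r_{i-1} \). Denote the other end by \( z_{i-1} \), and put
\[
U_i:=\inf\big\{t>T_{i-1}:|W(t)-z_{i-1}|=\sqrt{r_{i-1}}\big\}, \qquad T_i:=\inf\big\{t>T_{i-1}:W(t)=z_{i-1}\big\}.
\]
Then \( U_i<T_i \), and the range at time \( T_i \) has endpoints \( z_{i-1},z_i \) and length \( r_i \). The strong Markov property and the gambler's ruin formula show that, conditionally on the past at time \( T_{i-1} \),
\[
\mathbb P(r_i>\rho)=r_{i-1}/\rho, \qquad \rho\geq r_{i-1}.
\]
Thus the variables \( \log(r_i/r_{i-1}) \) are independent and exponentially distributed with mean \( 1 \).

Let \( i_* \) be the first index with \( r_{i_*}\geq5H \). The law of large numbers gives
\begin{equation}
\label{count}
i_*=(1/2-\gamma)L+o(L).
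\end{equation}
The ratio \( r_{i_*+1}/H \) is tight by the memoryless property, whereas \( |S_n|/H\to\infty \) in probability by the central limit theorem. So it is likely that \( T_{i_*+1}\leq\tau_n \).

\begin{lemma}
\label{lem:swings}
It is likely that there are disjoint intervals \( J_2,\ldots,J_{i_*} \), ordered from left to right, with the following properties. Uniformly in \( i \), the gaps between them are \( o(1) \) and \( \int_{J_i}\varrho_n\,\dd s=\pi+o(1) \). The interval \( J_2 \) begins in \( [\log D,\log D+r_2] \), and \( J_{i_*} \) ends beyond \( 2H+\log(6n) \).
\end{lemma}
\proof
We first exclude near ties. Consider the conditions
\begin{equation}
\label{good}
r_{i-1}+\sqrt{r_{i-1}}\leq r_i\leq r_{i-1}^2, \qquad |W-z_{i-1}|\leq r_{i-1}/2 \ \text{ on } [U_i,T_i].
\end{equation}
By the gambler's ruin formula, they fail with conditional probability at most \( 4r_{i-1}^{-1/2} \). The mean of \( r_i^{-1/2} \) is \( (2/3)^ir_0^{-1/2} \), so it is likely that \eqref{good} holds for all \( i\geq1 \). We assume this, as well as \( T_{i_*+1}\leq\tau_n \).

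The second condition in \eqref{good} shows that \( z_i \) is attained during \( [T_{i-1},U_i] \). So the range of \( W \) on \( [0,U_i] \) has endpoints \( z_{i-1} \) and \( z_i \). Moreover, for \( i\geq2 \) the motion stays at distance at least \( \sqrt{r_{i-1}} \) from \( z_{i-1} \) throughout \( [U_{i-1},U_i] \). After \( T_{i-1} \) this holds by the definition of \( U_i \). Before \( T_{i-1} \) it holds because \( |W-z_{i-2}|\leq r_{i-2}/2 \) and \( |z_{i-1}-z_{i-2}|=r_{i-1} \).

Fix \( 2\leq i\leq i_* \). Let \( I_1,I_2,I_3 \) be the sets of indices \( j \) for which \( \tau_j \) belongs to \( [0,U_{i-1}) \), \( [U_{i-1},U_i) \), and \( [U_i,U_{i+1}) \), respectively. On each of these time intervals \( W \) oscillates by at least \( r_0/2 \). The extreme values of \( S \) on each block therefore differ by \( \mathcal O(1) \) from those of \( W \). We claim it is likely that, for all these blocks \( I \) and all \( i \) simultaneously,
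\begin{equation}
\label{laplace}
\log M^\pm(I)=\log D+\max_{j\in I}(\pm S_j)+\mathcal O\big(r_{i+1}^{1/10}\big).
\end{equation}
This is trivial if \( r_{i+1}\geq L^{10} \), because the error is always \( \mathcal O(L) \). To treat \( r_{i+1}<L^{10} \), let \( l:=\lfloor DL^{22}\rfloor\leq n/2 \). By the central limit theorem it is likely that \( |S_l|>L^{10} \), and then the blocks in question lie in \( [0,l] \). By Hoeffding's maximal inequality and a union bound over \( \mathcal O(L^{22}) \) windows, it is also likely that \( S \) oscillates by at most \( \log L \) on any \( D \) consecutive indices in \( [0,l] \). Each block then has between \( D \) and \( l+1 \) elements, and on at least \( D \) of them \( \pm S_j \) is within \( \log L \) of its maximum. So the error in \eqref{laplace} is \( \mathcal O(\log L)=\mathcal O(r_0^{1/10}) \), which proves the claim.

Suppose that \( z_i<z_{i-1} \); the other case is symmetric. Since \( r_{i+1}\leq r_{i-1}^4 \), we obtain, up to errors \( \mathcal O(r_{i-1}^{2/5}) \),
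\[
\begin{array}{ll}
\log(M_1^+/D)=z_{i-1}, & \log(M_1^-/D)=-z_{i-2}, \smallskip\\
\log(M_2^+/D)\leq z_{i-1}-\sqrt{r_{i-1}},\qquad & \log(M_2^-/D)=-z_i, \smallskip\\
\log(M_3^+/D)=z_{i+1}, & \log(M_3^-/D)\leq-z_i-\sqrt{r_i}.
\end{array}
\]
By \eqref{good}, both \( z_{i-2}-z_i=r_i-r_{i-1} \) and \( z_{i+1}-z_{i-1}=r_{i+1}-r_i \) are at least \( \sqrt{r_{i-1}} \). Hence Lemma~\ref{lem:corner} applies with \( \epsilon=\exp(-\sqrt{r_{i-1}}/2) \). Up to the same errors, its interval \( J_i \) has endpoints
\[
\log D+\frac{r_{i-1}+r_i}4 \qquad\text{and}\qquad \log D+\frac{r_i+r_{i+1}}4.
\]
This locates \( J_2 \) and \( J_{i_*} \) as claimed and shows that \( |J_i|\leq r_{i-1}^4 \). Since \( r_{i-1}\geq\sqrt L \), both \( \epsilon \) and \( \epsilon^{1/8}|J_i| \) tend to zero uniformly in \( i \). The remaining assertions follow from Lemma~\ref{lem:corner}.
\qed\endproof

Since \( r_2/\sqrt L \) is tight, \( r_2=o(L) \). Combining \eqref{Eplus}, Lemmas~\ref{lem:flat} and~\ref{lem:swings}, \eqref{far}, and \eqref{count}, we arrive at
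\[
\E_n^+(\mu)=\frac1\pi\log D+i_*+o(L)=\Big(\frac{2\gamma}\pi+\frac12-\gamma\Big)L+o(L).
\]
The same holds for \( \E_n^-(\mu) \), and Theorem~\ref{thm:5} follows. \qed

\end{document}
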